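\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Quickest Online Selection: A Short Proof]{Quickest Online Selection of an Increasing Subsequence: A Short Proof and an Exact Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlotto, Mossel, and Steele studied the least expected time in which one can select online $n$ increasing values from a sequence of independent, identically distributed continuous observations. We give a short, self-contained proof of their two main theorems. One telescoping sum identifies the unique optimal policy and leads to an exact formula for the variance of its completion time. The estimates for the mean and the variance then come from a single elementary integral, and they are slightly sharper than the original ones.
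\end{abstract}

\maketitle

\section{Time-Focused Selection and Its First Two Moments}

Let $X_1,X_2,\ldots$ be independent random variables with a common continuous distribution $F$. The longest increasing subsequence of the first $m$ values has length close to $2\sqrt m$, and its fluctuations were determined by \citet{BDJ}. Someone who must accept or reject each value on arrival can expect a length of only about $\sqrt{2m}$, as \citet{SS} showed. \citet{AMS} turned this \emph{size-focused} problem into a \emph{time-focused} one: they fixed the length $n$ and asked how soon the selection can be finished.

Since $F(X_i)$ is uniform and order is preserved almost surely, we take the $X_i$ to be uniform on $(0,1)$. A \emph{selection policy} is a sequence $\pi=(\tau_1,\ldots,\tau_n)$ of almost surely finite stopping times for $\FF_i=\sigma\{X_1,\ldots,X_i\}$ such that
\[
1\le\tau_1<\cdots<\tau_n \quad\text{and}\quad X_{\tau_1}<\cdots<X_{\tau_n}.
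\]
Policies that agree almost surely are identified, and we write $\beta(n)=\inf_\pi\E[\tau_n]$.

\begin{Theorem}\label{thm:mean}
The sequence $\beta(n)$ is convex, it starts at $\beta(1)=1$, and
\[
\frac12\,n(n+1)\le\beta(n)\le\frac12\,n^2+n\log n\qquad\text{for all } n\ge2.
\]
\end{Theorem}

The second theorem describes the best policy. Given $t_1,\ldots,t_n\in(0,1]$, the associated \emph{threshold policy} starts from $\tau_0=0$ and $X_0=0$ and takes
\begin{equation}\label{eq:threshold}
\tau_{j+1}=\min\{i>\tau_j:\ X_{\tau_j}<X_i<X_{\tau_j}+t_{n-j}(1-X_{\tau_j})\},\qquad 0\le j<n.
\end{equation}

\begin{Theorem}\label{thm:var}
Exactly one policy $\pi^*=(\tau_1^*,\ldots,\tau_n^*)$ has $\E[\tau_n^*]=\beta(n)$. It is a threshold policy, and its parameters $t_1,\ldots,t_n$ satisfy
\begin{equation}\label{eq:exact}
\Var[\tau_n^*]=\beta(n)\Big\{\sum_{k=1}^n\frac{2}{t_k}-\beta(n)-1\Big\}.
\end{equation}
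Moreover, as $n\to\infty$,
\begin{equation}\label{eq:asymp}
\Var[\tau_n^*]=\frac13\,n^3+O(n^2\log n).
\end{equation}
\end{Theorem}

These statements contain Theorems 1 and 2 of \citet{AMS}, where the lower bound is $n^2/2$ and the error in \eqref{eq:asymp} is $O(n^2\log^\alpha n)$ for every $\alpha>2$. The identity \eqref{eq:exact} appears to be new.

The closest later work is that of \citet{ADT}, who treat the online embedding of an arbitrary permutation. They prove optimality by means of a potential whose best available one-step decrease has mean one. The potential in Section \ref{sec:opt} is theirs, specialized to increasing sequences. We use it somewhat differently, by summing its decreases along each path, but the idea belongs to them. No result of either paper is assumed below.

Section \ref{sec:opt} finds the optimal policy, Section \ref{sec:mean} proves Theorem \ref{thm:mean}, and Section \ref{sec:var} completes the proof of Theorem \ref{thm:var}. Section \ref{sec:end} compares the argument with the earlier ones.

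\section{Threshold Policies: Optimality by Telescoping}\label{sec:opt}

We begin by writing down the answer. Set $b_0=0$, and for $k\ge1$ define $d_k>0$, $b_k$, and $t_k$ by
\begin{equation}\label{eq:def}
\int_0^{d_k}\frac{s}{b_{k-1}+s}\,ds=1,\qquad b_k=b_{k-1}+d_k,\qquad t_k=\frac{d_k}{b_k}.
\end{equation}
The integral increases continuously from $0$ to $\infty$ with its upper limit, so $d_k$ is well defined. We have $d_1=b_1=t_1=1$, and for $k\ge2$ the first equation reads
\begin{equation}\label{eq:log}
d_k-b_{k-1}\log(b_k/b_{k-1})=1.
\end{equation}
The point of the definition is that
\begin{equation}\label{eq:unit}
\int_0^r\Big(\frac{b_k}{r}-\frac{b_{k-1}}{y}\Big)_+dy=1\qquad\text{for all } k\ge1 \text{ and } 0<r\le1.
\end{equation}
For $k=1$ this is immediate. For $k\ge2$ the integrand is positive when $y>rb_{k-1}/b_k=(1-t_k)r$, and integration from there to $r$ gives the left side of \eqref{eq:log}.

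From now on, $\pi^*$ is the threshold policy \eqref{eq:threshold} with the parameters \eqref{eq:def}. Its acceptance intervals have positive length, so $\tau_n^*<\infty$ almost surely.

\begin{Lemma}[Optimality and Uniqueness]\label{lem:opt}
Every policy satisfies $\E[\tau_n]\ge b_n$, with equality if and only if it is $\pi^*$. In particular, $\beta(n)=b_n$.
\end{Lemma}

\begin{proof}
Fix a policy. Suppose that just after time $i<\tau_n$ there are $k$ selections still to be made and the last selected value is $1-r$, where $r=1$ if nothing has been selected. Put
\[
V_i=\frac{b_k}{r}\qquad\text{and}\qquad
G_i=\Big(\frac{b_k}{r}-\frac{b_{k-1}}{1-X_{i+1}}\Big)_+\1(1-X_{i+1}<r).
\]
For $i\ge\tau_n$ put $V_i=G_i=0$. Since $X_{i+1}$ is independent of $\FF_i$, identity \eqref{eq:unit} gives
\begin{equation}\label{eq:EG}
\E[G_i]=\P(\tau_n>i).
\end{equation}

Let $i<\tau_n$. Rejecting $X_{i+1}$ leaves $V_{i+1}=V_i$. Accepting it is possible only if $1-X_{i+1}<r$, and then $V_{i+1}=b_{k-1}/(1-X_{i+1})$. In either case,
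\begin{equation}\label{eq:drop}
V_i-V_{i+1}\le G_i.
\end{equation}
Outside the null event $1-X_{i+1}=(1-t_k)r$, equality holds if and only if the policy follows the rule ``accept exactly when $G_i>0$.'' This is the rule of $\pi^*$, because $G_i>0$ means $(1-t_k)r<1-X_{i+1}<r$.

The left sides of \eqref{eq:drop} sum to $V_0=b_n$. Hence $b_n\le\sum_{i\ge0}G_i$, and equality holds almost surely if and only if the policy is $\pi^*$. By \eqref{eq:EG}, this sum of nonnegative terms has mean $\E[\tau_n]$, and the lemma follows.
\end{proof}

\section{Convexity and Bounds for the Mean}\label{sec:mean}

All of Theorem \ref{thm:mean} rests on the two simplest estimates of the integral in \eqref{eq:def}.

\begin{Lemma}[Increment Bounds]\label{lem:inc}
For every $k\ge1$,
\begin{equation}\label{eq:inc}
b_{k-1}+b_k\le d_k^2\le 2b_k.
\end{equation}
\end{Lemma}

\begin{proof}
The integrand in \eqref{eq:def} is at least $s/b_k$. It is also concave, so its average is at most its value at the midpoint. Thus
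\[
\frac{d_k^2}{2b_k}\le1\le d_k\cdot\frac{d_k/2}{b_{k-1}+d_k/2}=\frac{d_k^2}{b_{k-1}+b_k}.\qedhere
\]
\end{proof}

\subsection*{\sc Proof of Theorem \ref{thm:mean}}
We know that $\beta(n)=b_n$ and $b_1=1$. Convexity follows from
\[
d_k^2\le2b_k<b_k+b_{k+1}\le d_{k+1}^2.
\]

For the lower bound, write the left half of \eqref{eq:inc} as $d_k(d_k-1)\ge2b_{k-1}$. If $d_j\ge j$ for all $j<k$, then $2b_{k-1}\ge k(k-1)$, which forces $d_k\ge k$. By induction,
\begin{equation}\label{eq:dk}
d_k\ge k\qquad\text{for all }k\ge1,
\end{equation}
and summing gives $b_n\ge n(n+1)/2$.

For the upper bound, the right half of \eqref{eq:inc} gives $kd_k-b_k\le kd_k-d_k^2/2\le k^2/2$. So for $k\ge2$,
\begin{equation}\label{eq:step}
\frac{b_k}{k}-\frac{b_{k-1}}{k-1}=\frac{kd_k-b_k}{k(k-1)}\le\frac{k}{2(k-1)}\le\frac12+\frac1k.
\end{equation}
The case $k=2$ shows that $b_2\le4$, and then \eqref{eq:log} gives $b_2=2+\log b_2\le2+2\log2$. Summing \eqref{eq:step} over $3\le k\le n$, we obtain
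\[
\frac{b_n}{n}\le1+\log2+\frac{n-2}{2}+\sum_{k=3}^n\frac1k\le\frac n2+\log n.\qed
\]

\section{An Exact Formula for the Variance}\label{sec:var}

The sum that gave the mean also gives the second moment when it is summed once more.

\begin{Lemma}[Second Moment Identity]\label{lem:second}
For every $n\ge1$,
\[
\E[\tau_n^*(\tau_n^*+1)]=2b_n\sum_{k=1}^n\frac1{t_k}.
\]
\end{Lemma}

\begin{proof}
Under $\pi^*$ there is equality in \eqref{eq:drop}, so $V_i=\sum_{j\ge i}G_j$. By \eqref{eq:EG} we then have $\E[V_i]=\E[(\tau_n^*-i)_+]$, and summing over $i\ge0$ gives
\begin{equation}\label{eq:sumV}
\frac12\,\E[\tau_n^*(\tau_n^*+1)]=\E\Big[\sum_{i\ge0}V_i\Big].
\end{equation}

Let $R_k=1-X_{\tau^*_{n-k}}$ be the room left when $k$ selections remain, so that $R_n=1$. Given $R_k$, the wait for the next selection is geometric with mean $1/(t_kR_k)$, and throughout this wait $V_i=b_k/R_k$. The right side of \eqref{eq:sumV} therefore equals
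\[
\sum_{k=1}^n\frac{1}{t_k}\,\E\Big[\frac{b_k}{R_k^2}\Big].
\]
For $k\ge2$, given $R_k$, the variable $R_{k-1}$ is uniform on $(R_kb_{k-1}/b_k,\,R_k)$. The average of $y^{-2}$ over an interval $(u,v)$ is $1/(uv)$, so
\[
\E\Big[\frac{b_{k-1}}{R_{k-1}^2}\,\Big|\,R_k\Big]=\frac{b_k}{R_k^2}.
\]
Thus $\E[b_k/R_k^2]=b_n$ for all $1\le k\le n$, which proves the lemma.
\end{proof}

\subsection*{\sc Completion of the Proof of Theorem \ref{thm:var}}
Lemma \ref{lem:opt} gives the assertions about $\pi^*$, and subtracting $b_n^2+b_n$ from the identity of Lemma \ref{lem:second} gives \eqref{eq:exact}. Since $b_n=d_1+\cdots+d_n$, we can write \eqref{eq:exact} as
\begin{equation}\label{eq:theta}
\Var[\tau_n^*]=b_n\Big(\sum_{k=1}^n\theta_k-1\Big),\qquad\text{where }\ \theta_k=\frac{2}{d_k}\Big(b_k-\frac{d_k^2}{2}\Big).
\end{equation}
Now multiply the first equation of \eqref{eq:def} by $b_k$ and subtract $\int_0^{d_k}s\,ds$ to get
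\[
b_k-\frac{d_k^2}{2}=\int_0^{d_k}\frac{s(d_k-s)}{b_{k-1}+s}\,ds.
\]
The numerator integrates to $d_k^3/6$, and the denominator lies between $b_{k-1}$ and $b_k$. Using \eqref{eq:inc} for the outer inequalities, we find for $k\ge2$ that
\[
\frac23\,(1-t_k)\le\frac{d_k^2}{3b_k}\le\theta_k\le\frac{d_k^2}{3b_{k-1}}\le\frac23\,(1-t_k)^{-1}.
\]
By \eqref{eq:inc} and \eqref{eq:dk} we have $t_k=d_k/b_k\le2/d_k\le2/k$, so $\theta_k=2/3+O(1/k)$. Theorem \ref{thm:mean} and \eqref{eq:theta} now give
\[
\Var[\tau_n^*]=\Big\{\frac{n^2}{2}+O(n\log n)\Big\}\Big\{\frac{2n}{3}+O(\log n)\Big\}=\frac13\,n^3+O(n^2\log n).\qed
\]

\section{Comparisons, Connections, and a Problem}\label{sec:end}

\citet{AMS} obtain the optimal policy from a thinning argument, a stochastic domination, and an induction on $n$. \citet{ADT} obtain the optimal value from a recursive construction together with optional stopping for a truncated submartingale. Both papers describe that value by a recursive minimization. Taking the unit-mean identity as the definition removes the minimization, and the pathwise sum in Lemma \ref{lem:opt} delivers the lower bound, its attainment, and uniqueness together. Likewise, the two-line Lemma \ref{lem:inc} replaces the three separate lemmas that \citet{AMS} use for convexity and the two bounds.

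The largest saving is in the variance. Both earlier papers work with a recursion for it, which \citet{AMS} solve approximately after expanding the thresholds, and which \citet{ADT} use to prove a bound of order $\beta^{3/2}$ for every permutation. Identity \eqref{eq:sumV}, a discrete form of Kac's classical moment formula, makes a variance recursion unnecessary, because the martingale $b_k/R_k^2$ evaluates its right side exactly.

This route also avoids a small inaccuracy. The recursion in \citet{AMS} treats the time after a first selection $u$ as a copy of $\tau_{n-1}^*/(1-u)$, whereas it is a sum of $\tau_{n-1}^*$ independent geometric variables with mean $1/(1-u)$. The resulting extra variance, $\beta(n-1)u/(1-u)^2=O(n)$, fits within their error term, so their conclusion is unaffected.

The lower bound $n(n+1)/2$ has a natural counterpart. It is the mean of the sum of the first $n$ points of a unit Poisson process, the variable that governs the offline packing benchmark studied by \citet{G}.

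Finally, \citet{AMS} ask for the limiting distribution of $\tau_n^*$, and we have not addressed that question. It would be interesting to know whether higher-order versions of \eqref{eq:sumV} offer an equally short route to it.

\end{document}
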